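\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Fq}{\mathbb F_q}
\newcommand{\rG}{\mathrm G}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\der}{\mathrm{der}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fb}{\mathfrak b}\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}\newcommand{\fe}{\mathfrak e}\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
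\newcommand{\sfs}{\mathsf s}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\fdeg}{fdeg}
\DeclareMathOperator{\cInd}{c-Ind}\DeclareMathOperator{\Nrd}{Nrd}
\renewcommand{\arraystretch}{1.4}

\begin{document}
\title[A short construction of the correspondence for $\rG_2$]{A short construction of the explicit local Langlands correspondence for $\rG_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert and Xu constructed an explicit local Langlands correspondence for $\rG_2$ over a non-archimedean local field of residual characteristic $p\ge5$. We give a short proof of their existence theorem, in the same generality. It covers temperedness, parabolic induction, cuspidal supports, genericity and depth-zero formal degrees. The only parameters that we enumerate are the discrete ones with non-trivial monodromy.

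We also show that the accompanying uniqueness assertion is false as stated, and we prove a corrected form. We do not prove that the packets are stable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$, and let $G$ be the group of $F$-points of a split reductive group with complex dual group $G^\vee$. In its enhanced form, the local Langlands conjecture asks for a well-behaved bijection
\[
\Irr(G)\longrightarrow\Phi_{\mathrm e}(G),\qquad \pi\longmapsto(\varphi_\pi,\rho_\pi),
\]
from irreducible smooth representations to enhanced $L$-parameters.

For $G=\rG_2(F)$ and $p\ge 5$, Aubert and Xu \cite{AX} gave such a bijection explicitly. They enumerate the parameters, decompose the reducible induced representations, and match the two lists through affine Hecke algebras. In this article we replace most of that analysis by three observations.
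\begin{itemize}
\item The proper Levi subgroups are $\GL_2$ and a torus. So the cuspidal support of a non-cuspidal enhanced parameter is just its infinitesimal parameter, and only discrete series have to be matched.
\item One formula for the local coefficient governs both the discrete series supported on $\GL_2$ and the reducibility of tempered inductions. It does not distinguish between long and short roots.
\item A supercuspidal representation is generic exactly when its coinvariants under $[U,U]$ are non-zero, where $U$ is a maximal unipotent subgroup. On $[U,U]$ the exponential is a quadratic polynomial. This gives a test for genericity that is valid for all $p\ge5$ and in any characteristic.
\end{itemize}

\subsection{Main results}
The properties below are stated precisely in \S\ref{sec:properties}. Briefly, (P1) concerns tempered, discrete and supercuspidal packets, (P2) their internal structure, (P3) and (P4) parabolic induction, (P5) cuspidal supports, (P6) genericity, and (P7) formal degrees in depth zero. Property (S) is atomic stability, and (S$^+$) says that the packet sums span the stable combinations of discrete series characters.

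\begin{theorem}\label{thm:main}
Let $G=\rG_2(F)$, where $F$ has any characteristic and $p\ge5$.
\begin{enumerate}
\item The explicit bijection defined in \S\ref{sec:construction} satisfies {\rm(P1)--(P7)}. In particular it matches the Bernstein series on the two sides.
\item Every bijection satisfying {\rm(P1)--(P6)} agrees with it on all non-supercuspidal representations.
\item Suppose that two bijections satisfy {\rm(P1)--(P6)}, one satisfies {\rm(S$^+$)}, and the other satisfies {\rm(S)}. Then they have the same packets, and they give the same parameter to every packet that is not entirely supercuspidal.
\item If a bijection satisfies {\rm(P1)--(P5)} and any of {\rm(P6), (P7), (S), (S$^+$)}, then so does another one, with a different map $\pi\mapsto\varphi_\pi$.
\end{enumerate}
\end{theorem}

Part (1) is the first assertion of the main theorem of \cite[\S10.2]{AX}, under the same hypotheses. The second assertion there is that (P1)--(P5) and (S) determine the bijection. Part (4) refutes this, and (2) and (3) replace it.

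On one point we fall short of the summary of that theorem in the introduction of \cite{AX}. The summary includes stability, for which \cite{AX} refers to \cite{FKS,SX}. \emph{We do not prove that our packets are stable.} Stability enters (3) and (4) only as a hypothesis.

We now describe our debts to earlier work.
\begin{enumerate}
\item The statement and the shape of the mixed packets are due to \cite{AX}. So is the sorting of parameters by their restriction to $\SL_2(\C)$, credited there to C.-C.~Tsai. Like \cite{AX}, we take as given Kaletha's supercuspidal packets and the Kazhdan--Lusztig--Reeder parametrization of the principal series. Of the latter we need only the square-integrable part. We use no result of \cite{AX}.
\item In characteristic zero, Gan and Savin \cite{GS} obtain a correspondence by theta lifting and global methods, and Takanashi \cite{Tak} proves its endoscopic character relations. The principle that the usual desiderata force the parameters of non-supercuspidal representations is stated in \cite{GS}.
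\item Fujii \cite{Fuj} parametrizes depth-zero supercuspidals for a class of groups that includes $\rG_2$. Mishra \cite{Mis} constructs a bijection for general groups in characteristic zero and for large $p$, leaving open its compatibility with the normalized cuspidal support maps.
\item The use of Kostant sections to detect generic supercuspidals is due to DeBacker and Reeder \cite{DR10}. A general reduction of genericity to depth zero appears in \cite{GG}; see also \cite{Lo} for large $p$. Section~\ref{sec:generic} is a direct argument for $\rG_2$ that uses none of these results.
\item The globalization in Proposition~\ref{prop:C} is a standard device of Shahidi's \cite{Sha90}. The relation between Hecke algebra parameters and reducibility points in \S\ref{sec:fdeg} is also standard.
\end{enumerate}

\medskip\noindent{\sc Notation.}
We write $\fo$, $\fp$, $\Fq$ for the ring of integers of $F$, its maximal ideal and its residue field, and $W_F$ for the Weil group. We fix a character $\psi$ of $F$ that is trivial on $\fp$ but not on $\fo$. An $F$-group and its group of $F$-points are denoted by the same letter. For a point $x$ of the building, $G_{x,t}$ and $\fg_{x,t}$ are the Moy--Prasad filtrations, and $\mathsf G_x=G_{x,0}/G_{x,0+}$. Parabolic induction $\ii_P^G$ is normalized. For meromorphic functions, $\doteq$ means equality up to an entire factor without zeros. From now on $G=\rG_2(F)$ and $p\ge5$.

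\section{Review on enhanced $L$-parameters}

\subsection{Definitions}
For an $L$-parameter $\varphi\colon W_F\times\SL_2(\C)\to G^\vee$, put
\[
S_\varphi=\pi_0(Z_{G^\vee}(\varphi)),\quad \cG_\varphi=Z_{G^\vee}(\varphi(W_F)),\quad
u_\varphi=\varphi\bigl(1,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\bigr).
\]
Its infinitesimal parameter is $\lambda_\varphi(w)=\varphi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$. The class of $\varphi$ is equivalent to that of the Weil--Deligne pair $(\lambda,\mathsf N)=(\lambda_\varphi,\log u_\varphi)$, which satisfies $\Ad\lambda(w)\mathsf N=|w|\mathsf N$.

We call $\varphi$ \emph{bounded} if $\varphi(W_F)$ is bounded, \emph{discrete} if $Z_{G^\vee}(\varphi)$ is finite, and \emph{supercuspidal} if it is discrete and $u_\varphi=1$. Discrete parameters are bounded. An \emph{enhancement} is an element $\rho\in\Irr(S_\varphi)$, and $\Phi_{\mathrm e}(G)$ is the set of conjugacy classes of pairs $(\varphi,\rho)$.

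\begin{lemma}\label{lem:lambda}
A bounded parameter $\varphi$ is determined up to conjugacy by $\lambda_\varphi$.
\end{lemma}
\begin{proof}
The polar decomposition of $\lambda_\varphi(w)$ recovers both $\varphi|_{W_F}$ and the restriction of $\varphi$ to the diagonal torus of $\SL_2(\C)$. Two homomorphisms $\SL_2(\C)\to\cG_\varphi$ that agree on this torus are conjugate \cite{Kos}.
\end{proof}

\subsection{Cuspidal support}\label{sec:support}
The pair $(\varphi,\rho)$ is \emph{cuspidal} if $\varphi$ is discrete and $(u_\varphi,\rho)$ is a cuspidal pair for $\cG_\varphi$. We need the following cases \cite{Lus,AMS}.
\begin{itemize}
\item If $\cG_\varphi$ is finite, every $\rho$ is cuspidal. If $u_\varphi\ne1$, the trivial $\rho$ is not cuspidal.
\item For $\SL_2$, $\SL_3$ and $\SO_4$, the cuspidal pairs consist of the regular class and a non-trivial character of the centre.
\item For $\rG_2$, the only cuspidal pair is the subregular class with the sign character of $S_3$.
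\end{itemize}
The cuspidal support of $(\varphi,\rho)$ is a cuspidal enhanced parameter of a Levi subgroup $L$, taken up to conjugacy \cite[\S7]{AMS}. It has infinitesimal parameter $\lambda_\varphi$. It has $L=G$ exactly when $(\varphi,\rho)$ is cuspidal, and then it equals $(\varphi,\rho)$.

\section{Review on representations of $p$-adic groups}

\subsection{Parabolic induction}\label{sec:induction}
Since $G$ is adjoint, it has one class of Whittaker data. Let $P=MN$ be a maximal parabolic subgroup. Identify $M$ with $\GL_2(F)$ so that the modulus character of $P$ is a positive power of $|\det|$. For a unitary discrete series $\delta$ of $M$, put $\delta_s=\delta\otimes|\det|^s$, and let $\varphi_s$ be its parameter \cite{BH}. Let $R$ be the representation of $M^\vee$ on $\fn^\vee$.

Let $J(s)\colon\ii_P^G\delta_s\to\ii_{\bar P}^G\delta_s$ be the standard intertwining operator. The local coefficient $C(s)$ is defined by $\Omega_P(s)=C(s)\,\Omega_{\bar P}(s)\circ J(s)$, where the $\Omega$'s are Jacquet's Whittaker functionals, which are entire and nowhere zero. If $\bar C$ is the local coefficient for $\bar P$, then Harish-Chandra's function satisfies $\mu\doteq C\bar C$.

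We use the following general facts.
\begin{enumerate}
\item[(F1)] Irreducible representations correspond bijectively, through Langlands quotients, to standard triples \cite{Kon}. Parameters are classified in the same way by bounded parameters of Levi subgroups $L$ with positive twists, and then $Z_{G^\vee}(\varphi)\subset L^\vee$ \cite{SZ}. An irreducible tempered representation is a summand of $\ii_P^G\delta$ for a unique class of discrete series pairs $(L,\delta)$ \cite[III.4.1]{Wal}.
\item[(F2)] An irreducible representation has at most one Whittaker functional up to scalars. A representation induced from an irreducible generic one has exactly one generic constituent \cite{Rod}.
\item[(F3)] For a discrete series pair $(L,\delta)$, let $W(\delta)$ be the stabilizer of $\delta$ in $N_G(L)/L$. Let $W'(\delta)$ be generated by the reflections whose rank-one $\mu$-function vanishes at $\delta$. Then $\dim\mathrm{End}(\ii_P^G\delta)=[W(\delta):W'(\delta)]$ \cite{Sil78}.
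\item[(F4)] For $P$ maximal, $\delta$ supercuspidal and $s>0$, the representation $\ii_P^G\delta_s$ is reducible exactly when $\mu$ has a pole at $s$. It then has length two, and $\ker J(s)$ is its only square-integrable constituent, with Jacquet module $\delta_s$ \cite[\S5.4]{Sil79}.
\item[(F5)] If $\delta$ is a generic subquotient of a principal series of $\GL_2$, over $F$ or over $\C$, then $C(s)\doteq\gamma(0,R\circ\varphi_s)$. For a cuspidal automorphic representation of $\GL_2$ and a large finite set $\Sigma$ of places,
\[
\prod_{w\in\Sigma}C_w(s)\doteq L^\Sigma(0,R\circ\varphi_s)\big/L^\Sigma(1,R^\vee\circ\varphi_s).
\]
These are multiplicativity and the crude functional equation. See \cite{Sha81,Sha90}, and \cite{Lom} for function fields.
\end{enumerate}

\subsection{Depth zero}\label{sec:types}
Normalize Haar measure by $\mathrm{vol}(G_{y,0+})=q^{-\dim\mathsf G_y/2}$, which is independent of $y$. For an irreducible cuspidal representation $\tau$ of $\mathsf G_y$, put
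\[
d(\tau)=\dim\tau/\mathrm{vol}(G_{y,0})=q\dim\tau/|\mathsf G_y|_{p'}.
\]
If $\tau$ is a Deligne--Lusztig character $\pm R_{\mathsf S}(\vartheta)$, then $d(\tau)=q/|\mathsf S|$. The depth-zero supercuspidals are the $\cInd_{G_{x,0}}^G\tau$, for classes of pairs $(x,\tau)$ with $x$ a vertex, and their formal degree is $d(\tau)$ \cite{MP}.

Every depth-zero Bernstein block, with Levi subgroup $L$, is the module category of the Hecke algebra of a pair $(G_{y,0},\tau)$. By \cite[Theorem 7.12]{Mor}, this algebra has a basis $T_w$ indexed by the stabilizer $W(\tau)$ of $\tau$ in $N_G(L)$ modulo $L_{y,0}$. It is the Iwahori--Hecke algebra of an affine Weyl group $W_{\mathrm a}$, extended by a twisted group algebra of $W(\tau)/W_{\mathrm a}$. When $L$ is a torus, $W_{\mathrm a}$ is attached to the coroots killed by $\tau$, and all parameters equal $q$.

By \cite{BHK}, a character $\chi$ of this algebra corresponds to a square-integrable $\pi$ exactly when the sum below converges, and then
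\begin{equation}\label{eq:fdeg}
\fdeg(\pi)=d(\tau)\Bigl(\sum_{w}q_w^{-1}|\chi(T_w)|^2\Bigr)^{-1}.
\end{equation}

\subsection{Supercuspidal representations}\label{sec:yu}
Every supercuspidal representation comes from a Yu datum \cite{Yu,Fin}, unique up to conjugation and refactorization \cite{HM}. The datum consists of twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$ with anisotropic centres, a vertex $x$ of $G^0$, a cuspidal representation $\tau^0$ of $G^0_x/G^0_{x,0+}$, and generic characters $\phi_i$ of $G^i$ of depths $0<r_0<\dots<r_{d-1}$. We may take $\phi_i$ trivial on $G^i_\der$ \cite[\S3.7]{Kal19}.

The representation is $\cInd_K^G\tau$, where $\tau=\tau^0\otimes\kappa$ and
\[
K=G^0_x\,G^1_{x,r_0/2}\cdots G^d_{x,r_{d-1}/2},\qquad
K_+=G^0_{x,0+}G^1_{x,r_0/2+}\cdots G^d_{x,r_{d-1}/2+}.
\]
The group $K_+$ acts on $\kappa$ by a character $\hat\phi=\prod\hat\phi_i$. On $K\cap G_{x,0+}$, the representation $\kappa$ is of Heisenberg type, so its character vanishes outside $K_+$. Hence, for a closed subgroup $Q\subset K\cap G_{x,0+}$,
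\begin{equation}\label{eq:heis}
\kappa^Q\neq0\iff\hat\phi|_{Q\cap K_+}=1 .
\end{equation}
We include in $\kappa$ the sign character of \cite{FKS}, which is trivial on pro-$p$ subgroups.

The representation is \emph{non-singular} if $\tau^0$ lies over a constituent of some $R_{\mathsf S}(\vartheta)$ with $\vartheta$ orthogonal to no coroot of $G^0$. Otherwise it is \emph{singular}.

\begin{theorem}[Kaletha {\cite[\S4]{Kal21}}]\label{thm:Kal}
A supercuspidal parameter $\varphi$ determines a torus $S$, a character of $S$, and a stable class of embeddings $j$ of $S$ as an elliptic maximal torus of $G$. Howe factorization of the character gives, for each $j$, a Yu datum whose depth-zero part is a possibly reducible Deligne--Lusztig representation. Let $\pi_j$ be the resulting representation.

The set $\Pi_\varphi$ of constituents of the $\pi_j$, as $j$ runs over $G$-classes, is in bijection with $\Irr(S_\varphi)$. These sets partition the non-singular supercuspidals. The members of $\Pi_\varphi$ have depth zero exactly when $\varphi$ is tame, and in that case exactly one of them is generic.
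\end{theorem}

\section{Preliminaries on $\rG_2$}

\subsection{Subgroups}\label{sec:subgroups}
Let $\alpha$ (short) and $\beta$ (long) be the simple roots. Up to conjugacy the proper Levi subgroups are $T$ and $M_\alpha,M_\beta\cong\GL_2$. There are three classes of vertices $x_0,x_1,x_2$, with reductive quotients $\rG_2$, $\SL_3$, $\SO_4$.

The centralizer of a non-trivial semisimple element of $G^\vee$ is a torus, a $\GL_2$, the long-root $\SL_3$ (for an element of order $3$), or $\SO_4$ (order $2$). There are four classes of non-trivial homomorphisms $\SL_2(\C)\to G^\vee$ \cite[\S13.1]{Car}.
\begin{itemize}
\item The regular one has trivial centralizer.
\item The subregular one has centralizer $S_3\subset M_\beta^\vee$. Its cocharacter is twice a generator of $X_*(Z(M_\beta^\vee))$.
\item For each $M\in\{M_\alpha,M_\beta\}$ there is a root $\SL_2$ with centralizer $M^\vee_\der\cong\SL_2(\C)$. Its cocharacter generates $X_*(Z(M^\vee))$.
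\end{itemize}

\subsection{Twisted Levi subgroups}\label{sec:twisted}
Let $G'$ be a twisted Levi subgroup whose centre $Z$ is anisotropic of dimension one. Then $Z$ is the norm-one torus $E^1$ of a quadratic extension $E/F$. The involution $\iota\in Z$ fixes a quaternion subalgebra $D$ of the split octonions. Both quaternion algebras occur, each for one class of involutions, and
\[
Z_G(\iota)=\{(g,h)\in D^\times\times D^\times:\Nrd g=\Nrd h\}/F^\times
\]
\cite[Chapters 1, 2]{SV}. One simple factor has long roots and the other has short roots.

The torus $Z$ lies in one factor, whose root length we call the \emph{length} of $Z$. Thus
\[
G'=\{(e,h)\in E^\times\times D^\times:N_{E/F}\,e=\Nrd h\}/F^\times .
\]
The map $\det(e,h)=e/\bar e$ is onto $E^1$, with kernel $G'_\der=\SL_1(D)$. By the Skolem--Noether theorem, the embedding $E^1\to G$ is determined up to conjugacy by $D$ and the length. In particular it is conjugate to its inverse.

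\subsection{The seven-dimensional representation}\label{sec:V}
Let $G\subset\SO(V)$ with $\dim V=7$, and put $\fe=\mathrm{End}(V)$. A point $x$ defines a multiplicative filtration $\fe_{x,t}$, with $\fg_{x,t}=\fg\cap\fe_{x,t}$ and, for $t>0$, $G_{x,t}=G\cap(1+\fe_{x,t})$. The \emph{depth} of an element refers to this filtration. The Moy--Prasad isomorphisms are induced by $g\mapsto g-1$.

We identify $\fg$ with its dual by $\tr(AB)$. For a lattice $\Lambda$, put $\Lambda^*=\{A:\tr(A\Lambda)\subset\fp\}$. Since $p\ge5$, we have $(\fg_{x,t+})^*=\fg_{x,-t}$.

For a Borel subgroup $B=TU$, put $U_2=[U,U]$. Then $\fu_2^\perp=\fb+\fg_{-\alpha}+\fg_{-\beta}$. The successive differences of the weights of $V$ are
\begin{equation}\label{eq:weights}
\alpha,\ \beta,\ \alpha,\ \alpha,\ \beta,\ \alpha .
\end{equation}
No sum of three roots of $\fu_2$ is a difference of weights, so $A^3=0$ for $A\in\fu_2$. Thus $\exp A=1+A+A^2/2$ defines a bijection $\fu_2\to U_2$, with inverse $u\mapsto(u-u^{-1})/2$. Elements of $\fg$ are skew, while $1$ and $A^2$ are self-adjoint. Therefore
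\begin{equation}\label{eq:trace}
\tr(\Gamma\exp A)=\tr(\Gamma A)\qquad(\Gamma\in\fg,\ A\in\fu_2).
\end{equation}

\section{The Galois side for $\rG_2$}

\subsection{Discrete parameters}
An \'etale cubic $F$-algebra $\cE$ is the same as a conjugacy class of homomorphisms $W_F\to S_3$. Together with the subregular $\SL_2$, it defines a parameter $\varphi_\cE$.

Let $\sigma$ be a supercuspidal representation of $M\in\{M_\alpha,M_\beta\}$ with trivial central character. Its parameter $W_F\to M^\vee_\der$, together with the commuting root $\SL_2$, defines a parameter $\varphi_{M,\sigma}$.

\begin{proposition}\label{prop:discrete}
The discrete parameters with $u_\varphi\ne1$ are the regular parameter $\varphi_{\mathrm{St}}$, the $\varphi_\cE$ and the $\varphi_{M,\sigma}$. The group $S_\varphi$ is respectively $1$, $\mathrm{Aut}_F(\cE)$ and $\mu_2$. Their non-cuspidal enhancements are the trivial ones and, for $\cE=F^3$, the two-dimensional representation of $S_3$.
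\end{proposition}
\begin{proof}
Once $\varphi|_{\SL_2}$ is fixed, $\varphi|_{W_F}$ is a homomorphism into its centralizer, taken up to conjugacy. The first two assertions therefore follow from \S\ref{sec:subgroups}.

As $Z_{G^\vee}(\varphi)$ is finite, $\cG_\varphi^\circ$ is semisimple and $u_\varphi$ is distinguished in it. So if $\varphi_\cE(W_F)$ has order $1$, $2$ or $3$, then $\cG_\varphi$ is $\rG_2$, $\SO_4$ or $\SL_3$, and $u_\varphi$ is regular in the last two groups. If the order is $6$, then $S_\varphi=1$. Finally, $\varphi_{M,\sigma}(W_F)$ contains the centre of $M^\vee_\der$. Its centralizer can thus be computed in $\SO_4$, and it is the commuting $\SL_2$. Now apply the list in \S\ref{sec:support}.
\end{proof}

Let $\sigma_\cE$ be the representation of $M_\beta$ with parameter $W_F\to S_3\subset M_\beta^\vee$. By \S\ref{sec:subgroups},
\begin{equation}\label{eq:infinitesimal}
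\lambda_{\varphi_\cE}\text{ is the parameter of }\sigma_\cE\otimes|\det|,\qquad
\lambda_{\varphi_{M,\sigma}}\text{ is the parameter of }\sigma\otimes|\det|^{1/2}.
\end{equation}
The ramified algebras $\cE$ are the two algebras $F\times E$ with $E$ ramified, three cyclic fields if $q\equiv1\bmod3$, and one non-Galois field if $q\equiv-1\bmod 3$.

Since $p$ is odd, the representations $\sigma$ are the $\sigma(E,\theta)$ attached to the admissible pairs $(E/F,\ e\mapsto\theta(e/\bar e))$ \cite[20.2]{BH}. Here $\theta$ is a character of $E^1$ with $\theta^2\ne1$, taken up to inversion. If $\theta$ has depth zero, then $E$ is unramified.

\subsection{Non-cuspidal parameters}
\begin{lemma}\label{lem:support}
If $(\varphi,\rho)$ is not cuspidal, its cuspidal support is $(L,\lambda_\varphi,1)$, where $L^\vee$ is a minimal Levi subgroup containing $\lambda_\varphi(W_F)$.
\end{lemma}
\begin{proof}
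The support lives on $T$ or on $\GL_2$. A cuspidal enhanced parameter of such a group is discrete, is trivial on $\SL_2(\C)$, and has trivial enhancement. It therefore equals its infinitesimal parameter, which is $\lambda_\varphi$.
\end{proof}

\section{Supercuspidal representations of $\rG_2$}

Theorem~\ref{thm:Kal} accounts for the supercuspidal parameters. We match the singular supercuspidals with the cuspidal pairs of Proposition~\ref{prop:discrete}, and then we determine the generic supercuspidals.

\subsection{Depth-zero singular representations}\label{sec:sing0}
Fix a generator of tame inertia. A pair $(\mathsf S,\vartheta)$ in $\mathsf G_x$, with $\mathsf S$ of type $w$, then corresponds to an element $\sfs\in T^\vee$ with $w(\sfs)=\sfs^q$. We call $\sfs$ the \emph{label} of the constituents of $R_{\mathsf S}(\vartheta)$. Singularity means that some root of $G^\vee$ kills $\sfs$. The label of a tame parameter is its value at the chosen generator.

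\begin{proposition}\label{prop:depth0}
The following table lists the singular depth-zero supercuspidals, and the tame parameters with $u_\varphi\ne1$ that have a cuspidal enhancement. For each conjugacy class of $\sfs$, the number $n$ counts both the representations and the cuspidal pairs $(\varphi,\rho)$ with that label.
\[
\begin{array}{|l|c|c|c|l|}\hline
Z_{G^\vee}(\sfs)&\text{vertex}&n&\text{formal degree}&\text{parameters}\\\hline
G^\vee&x_0&4&\text{see \S\ref{sec:fdeg}}&\varphi_\cE,\ \cE\text{ unramified}\\
\SO_4&x_2&2&\frac{q}{2(q+1)^2}&\varphi_{F\times E},\ E\text{ ramified}\\
\SL_3,\ q\equiv1\ (3)&x_1&6&\frac{q}{3(q^2+q+1)}&\varphi_\cE,\ \cE\text{ ramified cyclic}\\
\SL_3,\ q\equiv-1\ (3)&x_0&1&\frac{q^2}{(q+1)(q^3+1)}&\varphi_{M_\beta,\sigma},\ \theta\text{ of order }3\\
\GL_2,\ \sfs^{q+1}=1&x_2&1&\frac{q}{(q+1)^2}&\text{the other tame }\varphi_{M,\sigma}\\\hline
\end{array}
\]
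\end{proposition}
\begin{proof}
A tame $\varphi_{M,\sigma}$ is determined by $M$ and by the class of its label $\sfs\in M_\der^\vee$, subject to $\sfs^{q+1}=1\ne\sfs^2$. Such an $\sfs$ has centralizer $\GL_2$, unless $M=M_\beta$ and $\sfs$ has order $3$. With Proposition~\ref{prop:discrete}, this gives the count of parameters.

At $x_0$ we use Jordan decomposition \cite[\S\S12.9, 13.7]{Car}. A singular cuspidal character corresponds to a cuspidal unipotent character of a centralizer that is not a torus. There is none if the centralizer has a factor of type $A_1$ or split $A_2$. There are four for $\rG_2$. There is one, of degree $q(q-1)$, for $\mathrm{SU}_3$, which occurs when $q\equiv-1\bmod3$. Since $|\mathrm{SU}_3(\Fq)|_{p'}=(q^2-1)(q^3+1)$, we obtain rows 1 and 4.

At $x_1$ and $x_2$ there is one class of anisotropic maximal tori $\mathsf S$. The cuspidal characters are the constituents of $\pm R_{\mathsf S}(\vartheta)$ for which no coroot of $\mathsf G_x$ kills $\sfs$. These constituents have equal degrees, and their number is the order of the stabilizer of $\vartheta$ in the rational Weyl group \cite[\S2]{Kal21}.

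At $x_1$, the element $w$ has order $3$, and the coroots of $\mathsf G_x$ are the short roots of $G^\vee$. The set of roots killing $\sfs$ is $w$-stable. So a singular cuspidal label is one of the two non-trivial central elements of $\SL_3$. Both are fixed by $w$, which forces $q\equiv1\bmod3$, and each gives three characters. This is row 3.

At $x_2$ we have $w=-1$. The six root lines form three orthogonal pairs. One pair belongs to $\mathsf G_x$, and the reflections of $\mathsf G_x$ exchange the other two. The centralizer of $\sfs$ must avoid the first pair, so it is $\SO_4$ or $\GL_2$. In the first case there are two choices of $\sfs$, forming one orbit with stabilizer of order $2$. In the second case each conjugacy class gives four choices, forming one free orbit. These are rows 2 and 5.
\end{proof}

We match representations and pairs with the same label. In row 1 we send $\rG_2[1]$ to $\cE=F^3$, $\rG_2[-1]$ to $\cE=F\times E$, and $\rG_2[\zeta_3^{\pm1}]$ to the cubic field. In rows 2 and 3 any bijection will do.

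\subsection{Positive-depth singular representations}\label{sec:singpos}
In a Yu datum of positive depth, put $G'=G^{d-1}$, $\phi=\phi_{d-1}$ and $r=r_{d-1}$. Let $Z$ be the centre of $G'$. There are three cases.
\begin{enumerate}
\item[(T1)] $G^0=G'$ is a torus $S$.
\item[(T2)] $G^0$ is a torus $S$, and $G'$ is as in \S\ref{sec:twisted}.
\item[(U)] $G^0=G'$ is as in \S\ref{sec:twisted}.
\end{enumerate}
The first two are non-singular. So is (U) with $D$ split, because the reductive quotient at a vertex of $G'$ then has all the roots of $G'$. If $D$ is a division algebra, singularity means that $\tau^0$ is trivial on $\SL_1(D)$. Equivalently, $\tau^0\otimes\phi=\theta\circ\det$ for a character $\theta$ of $E^1$ of positive depth.

Every such $\theta\circ\det$ is generic in Yu's sense, because the non-zero weights of $Z$ on $\fg$ lie in $\{\pm1,\pm2,\pm3\}$. By \S\ref{sec:twisted} and the uniqueness of Yu data, the singular representations of positive depth are classified by the length of $Z$, the field $E$, and $\theta$ up to inversion.

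We match such a representation with $(\varphi_{M,\sigma(E,\theta)},\mathrm{sgn})$, where the root of $M$ has the length of $Z$. This is a bijection onto the remaining cuspidal pairs.

\subsection{Generic representations}\label{sec:generic}

\begin{theorem}\label{thm:generic}
No singular supercuspidal representation is generic. Each packet of Theorem~\ref{thm:Kal} has exactly one generic member.
\end{theorem}

\begin{lemma}\label{lem:criterion}
Let $\pi=\cInd_K^G\tau$ be a finite sum of supercuspidals. Then $\tau^{K\cap N}=0$ for the unipotent radical $N$ of every proper parabolic subgroup. Moreover $\pi$ is generic if and only if $\tau^{K\cap U_2}\ne0$ for some Borel subgroup.
\end{lemma}
\begin{proof}
By Mackey's formula, the two conditions say that $\pi_N=0$ and $\pi_{U_2}\ne0$. A non-zero smooth representation of $U/U_2\cong F^2$ has a character as a quotient. For $\pi_{U_2}$ this character is non-degenerate, because the Jacquet modules of $\pi$ vanish.
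\end{proof}

We now consider a datum of positive depth, and write $\fg=\fg'\oplus\fg'^\perp$. Choose $X\in\Lie Z$ of depth $-r$ such that $\phi(g)=\psi(\tr Xg)$ on $G'_{x,r/2+}$. The same formula gives $\hat\phi_{d-1}$ on $G_{x,r/2+}$. In case (T2), define $r'=r_0$ and $X'\in\fs=\Lie S$ in the same way from $\phi_0$. Put $(r',X')=(r,0)$ in case (T1), and $(r',X')=(0,0)$ in case (U). Finally put
\[
\Gamma=X+X',\qquad \Lambda=\fg'_{x,r'/2+}\oplus\fg'^\perp_{x,r/2+},\qquad\text{so that}\quad
\Lambda^*=\fg'_{x,-r'/2}\oplus\fg'^\perp_{x,-r/2}.
\]

\begin{lemma}\label{lem:descent}
Let $t>0$ and $Y\in\fg'_{x,(-r)+}$. Every element of $X+Y+\fg'^\perp_{x,t-r}$ is $G_{x,t}$-conjugate to an element of $X+Y+\fg'_{x,2t-r}$. In case {\rm(T2)} the same holds for $S\subset G'$ and $X'$.
\end{lemma}
\begin{proof}
This is the usual successive approximation; compare \cite[\S8]{Yu}. By genericity, $\ad(X+Y)$ maps $\fg'^\perp_{x,t}$ onto $\fg'^\perp_{x,t-r}$. So conjugation by a suitable element of $G_{x,t}$ removes the component in $\fg'^\perp$, with an error in $\fg_{x,2t-r}$. Iterate.
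\end{proof}

\begin{lemma}\label{lem:linear}
For any Borel subgroup, $\hat\phi$ is trivial on $K_+\cap U_2$ if and only if $\Gamma\in\fu_2^\perp+\Lambda^*$.
\end{lemma}
\begin{proof}
We first show that $K_+\cap U_2=\exp(\Lambda\cap\fu_2)$. Put $K^\flat=G'_{x,r'/2+}G_{x,r/2+}$. In case (U) we have $K_+=K^\flat$. Otherwise $K_+=S_{0+}K^\flat$. If $s\in S_{0+}$ has depth $t\le r'/2$, then $s-1$ has an eigenvalue of valuation $t$. For $k\in K^\flat$ it follows that $(sk-1)^7$ has depth exactly $7t$, so $sk$ is not unipotent. Hence $K_+\cap U_2=K^\flat\cap U_2$ in all cases.

Let $\mathfrak a=\fe^Z_{x,r'/2+}+\fe_{x,r/2+}$, where $\fe^Z$ is the commutant of $Z$. It is closed under multiplication, and $\fg\cap\mathfrak a=\Lambda$. Also $G\cap(1+\mathfrak a)=K^\flat$: a leading term of depth at most $r/2$ is $Z$-invariant, so it can be removed by an element of $G'$. The formulas for $\exp$ and its inverse now give the claim.

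Next let $u=\exp A$ with $A\in\Lambda\cap\fu_2$. We show that
\begin{equation}\label{eq:linear}
\tr(\Gamma A)\in\fo\quad\Longrightarrow\quad\hat\phi(u)=\psi(\tr\Gamma A).
\end{equation}
By \eqref{eq:trace} we may replace $\tr(\Gamma A)$ by $\tr(\Gamma u)$. Case (T1) is then clear, and so is the factor $\hat\phi_0$ in case (T2). It remains to prove that $\hat\phi_{d-1}(u)=\psi(\tr Xu)$ when $\dim Z=1$. The hypothesis implies that $\tr(Xu)=\tr(\Gamma u)-\tr(X'u)$ has valuation at least $-r'/2$.

Write $u=zhk$ with $z\in Z_{0+}$, $h\in (G'_\der)_{x,r'/2+}$ and $k-1\in\fg'^\perp_{x,r/2+}+\fe_{x,r+}$. Then $\hat\phi_{d-1}(u)=\phi(z)$. We have $\tr(Xzh\,\fg'^\perp)=0$, because $Xzh$ commutes with $Z$. We have $\tr(Xh)=0$, because a Weyl element of the $\SL_2$ containing $Z$ negates $X$ and commutes with $h$. Hence
\[
\tr(Xu)\equiv\tr\bigl(X(z-1)\bigr)+\tr\bigl(X(z-1)(h-1)\bigr)\pmod\fp .
\]
If $z$ has depth $t$, the first term has valuation exactly $t-r$, and the second has valuation greater than $t-r+r'/2$. Therefore $t\ge r-r'/2>r/2$. So the second term lies in $\fp$, and $\phi(z)=\psi(\tr Xz)=\psi(\tr Xu)$. This proves \eqref{eq:linear}.

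The $\fo$-module $\tr(\Gamma(\Lambda\cap\fu_2))$ either lies in $\fp$ or contains $\fo$. By \eqref{eq:linear}, $\hat\phi$ is trivial on $K_+\cap U_2$ exactly in the first case. By duality, that case is $\Gamma\in\fu_2^\perp+\Lambda^*$.
\end{proof}

Fix $B$, and let $f\in\fg_{-\alpha}+\fg_{-\beta}$ have both components non-zero. We call a regular semisimple element of $\fg$ \emph{Kostant} if it is $G$-conjugate into $f+\fb$. The second part of the next lemma is a weak form of a computation of Kottwitz \cite{Kot}.

\begin{lemma}\label{lem:kostant}
Each stable class of regular semisimple elements contains exactly one Kostant $G$-class. Let $H,H'$ be regular elements of the Lie algebra of a maximal torus $S$, with $da(H')/da(H)\equiv1$ modulo the maximal ideal for every root $a$. If $H$ is Kostant, then so is $H'$.
\end{lemma}
\begin{proof}
For $p\ge5$ there is an affine subspace $\Xi\subset f+\fb$ such that $U\times\Xi\to f+\fb$ and $\Xi\to\fg/\!/G$ are isomorphisms over $F$ \cite[\S3.2]{Ric}, \cite{AFV}. This gives the first assertion.

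Let $k(H)\in\Xi$ be the point with the same invariants as $H$. For regular $H\in\Lie T$, the element $f+H$ is conjugate to $H$ by a unique element of $\bar U$, which depends algebraically on $H$. So over the splitting field $F'$ of $S$ there is a morphism $g\colon\fs_{\mathrm{reg}}\to G$ with $\Ad(g(H))H=k(H)$. The element $H$ is Kostant exactly when the cocycle $c_\varsigma(H)=(g^{-1}\cdot{}^\varsigma g)(H)$ is trivial in $H^1(F'/F,S(F'))$.

For a character $\chi$ of $S$, the function $\chi\circ c_\varsigma$ is a unit on $\fs_{\mathrm{reg}}$. It is therefore a constant times a monomial in the $da^{\pm1}$. Hence $c(H')/c(H)$ takes values in the pro-$p$ group $S(F')_{0+}$. It is a coboundary, since $[F':F]$ divides $12$.
\end{proof}

\begin{proposition}\label{prop:toral}
In cases {\rm(T1)} and {\rm(T2)}, $\pi$ is generic if and only if $\Gamma$ is Kostant.
\end{proposition}
\begin{proof}
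The order of $S/S_{0+}$ is prime to $p$, so $K\cap U_2\subset G_{x,0+}$. By \eqref{eq:heis} and Lemmas~\ref{lem:criterion} and~\ref{lem:linear}, $\pi$ is generic exactly when $\Gamma+\Lambda^*$ meets $\fu_2^\perp$ for some $B$. This holds if $\Gamma$ is Kostant.

Conversely, suppose it holds. By Lemma~\ref{lem:descent}, applied once or twice, some $\Gamma'\in\Gamma+\fs_{-r'/2}$ lies in $\fu_2^\perp$ for some $B$. As $\Gamma'$ is regular elliptic, its components in $\fg_{-\alpha}$ and $\fg_{-\beta}$ are non-zero. They can be rescaled by $T$, since $G$ is adjoint. So $\Gamma'$ is Kostant, and by Lemma~\ref{lem:kostant} so is $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that $\pi$ is generic in case {\rm(U)}. Then $D$ is split. If moreover $E$ is unramified, then $x$ is hyperspecial in $G$ exactly when the integer $r$ is even.
\end{proposition}
\begin{proof}
We begin with an observation. Let $P$ be a proper parabolic subgroup such that $\Lie P$ meets $X+\fg_{x,t-r}$, where $t>0$. After replacing $P$ by a $G_{x,t}$-conjugate, Lemma~\ref{lem:descent} gives an element of $\Lie P$ in $X+\fg'_{x,(-r)+}$. The connected centralizer of its semisimple part lies in $G'$ and contains a maximal torus of $P$. Hence $Z\subset P$. Being anisotropic, $Z$ lies in $M_\der$ for a Levi factor $M$ of $P$. It follows that $P$ is maximal, that the root of $M$ has the length of $Z$, and that $G'$ contains the split torus $Z(M)$.

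Now choose $B$ with $\tau^{K\cap U_2}\ne0$. By Lemmas~\ref{lem:linear} and~\ref{lem:descent}, after conjugating $B$ by $G_{x,r/2}\subset K$ we have $X+Y\in\fu_2^\perp$ with $Y\in\fg'_{x,0}$. Choose $T\subset B$ whose apartment contains $x$. Let $-t_\alpha,-t_\beta\ge-r$ be the depths of the components of $X+Y$ in $\fg_{-\alpha}$ and $\fg_{-\beta}$.

The eigenvalues of $X$ on $V$ are $0,\pm\xi$ if $Z$ is long, and $0,\pm\xi,\pm2\xi$ if $Z$ is short, where $\xi$ has valuation $-r$. So the minimal polynomial $\mathsf m$ of $X$ has degree $n=3$ or $n=5$, and $\mathsf m(X+Y)$ has depth at least $-(n-1)r$. In a weight basis, $X+Y$ vanishes below the first subdiagonal. Each entry on the $n$th subdiagonal of $\mathsf m(X+Y)$ is therefore a product of $n$ consecutive subdiagonal entries of $X+Y$. By \eqref{eq:weights},
\begin{equation}\label{eq:ineq}
2t_\alpha+t_\beta\le2r\quad(Z\text{ long}),\qquad 3t_\alpha+2t_\beta\le4r\quad(Z\text{ short}).
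\end{equation}

Hence $t_\alpha$ or $t_\beta$ is less than $r$. Apply the observation to the parabolic subgroup $P=MN\supset B$ whose Levi factor has the simple roots $a$ with $t_a=r$. It shows that $D$ is split, that there is exactly one such root $a$, and that $a$ has the length of $Z$. For the other simple root $b$, \eqref{eq:ineq} gives $t_b\le r/2$. Applying the observation with $t=r/2$, we may conjugate by $K$ once more and assume that $Z\subset P$.

The involution $\iota\in Z$ acts by $-1$ on $N/U_2\cong U_b$. For $u\in K\cap N$, the commutator $[\iota,u]$ lies in $G_{x,r/2}$, because $\iota$ centralizes $G'$. Hence $K\cap N=(K\cap U_2)\,U_{b,x,r/2}$. The group $U_{b,x,r/2+}$ acts trivially on $\tau$, since $X\in\Lie P$. But $\tau^{K\cap N}=0$, so $U_{b,x,r/2}\ne U_{b,x,r/2+}$.

Taking a hyperspecial origin, we conclude that $a(x)\in r+\Z$ and $b(x)\in r/2+\Z$. If $E$ is unramified, then $r\in\Z$, and the last assertion follows.
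\end{proof}

\begin{proposition}\label{prop:sufficient}
In case {\rm(U)}, let $D$ be split and let $\tau^0$ be a cuspidal Deligne--Lusztig representation. Then $\cInd_K^G\tau$ is generic for exactly one $G'$-orbit of vertices $x$. For that orbit it has exactly one generic constituent.
\end{proposition}
\begin{proof}
Choose a maximal Levi subgroup $M$ with $Z\subset M_\der$. The building of the torus $Z\cdot Z(M)$ is a line, and it is an apartment of $G'$. Choose a split torus $T\subset M$ whose apartment contains this line, and simple roots $a,b$ with $a$ the root of $M$. Then $G'_\der$ is the $\SL_2$ of the root $\gamma=2b+ma$, where $m=1$ if $a$ is long and $m=3$ if $a$ is short.

At points of the line, the components of $X$ in $\fg_{\pm a}$ both have depth exactly $-r$, since otherwise $\xi^2$ would be a square in $F$. So $a(x)\in r+\Z$ and $2r\in\Z$. The vertices of $G'$ on the line are given by $\gamma(x)\in\Z$, that is, by $b(x)\in\frac r2+\frac12\Z$. Call a vertex \emph{good} if $b(x)\in\frac r2+\Z$.

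If $E$ is ramified, $G'$ has one orbit of vertices. If $E$ is unramified it has two, and Proposition~\ref{prop:necessary} excludes the orbit of the vertices that are not good. So it suffices to treat a good vertex $x$.

Put $Q=U_2\cap G_{x,r/2}$. For $u\in K\cap U_2$, the element $(u-u^{-1})/2$ lies in $\fg'_{x,0}+\fg'^\perp_{x,r/2}$. As $\fu_2=\fg_\gamma\oplus(\fu_2\cap\fg'^\perp)$, we get $K\cap U_2=U_{\gamma,x,0}\,Q$. Since $X\in\fu_2^\perp$, Lemma~\ref{lem:linear} and \eqref{eq:heis} give $\kappa^Q\ne0$. The group $U_{\gamma,x,0}$ acts on $\kappa^Q$ through $U_\gamma(\Fq)$, and $\tau^0$ contains every non-trivial character of $U_\gamma(\Fq)$. By Lemma~\ref{lem:criterion}, it is enough to show that the action on $\kappa^Q$ is non-trivial.

Choose $f_b\in\fg_{-b}$ of depth $-r/2$ and $e_\gamma\in\fg_\gamma$ of depth $0$. On $\bigoplus_{i=0}^m\fg_{-b-ia}$, the operator $\ad X$ is tridiagonal. Its subdiagonal entries have depth $-r$, and its determinant has valuation $-(m+1)r$. Put $v=(\ad X)^{-1}f_b\in\fg_{x,r/2}$. By Cramer's rule, the component of $v$ in $\fg_{-b-ma}=\fg_{b-\gamma}$ has depth exactly $r/2$. Hence $\epsilon=\tr(f_b[e_\gamma,v])$ is a unit.

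Let $k\in G_{x,r/2}$ lift $v$. For $A\in\fu_2$ we have $\tr(X[v,A])=\tr(f_bA)=0$. So $\kappa(k)$ commutes with $\kappa(Q)$ and preserves $\kappa^Q$. For $u=\exp(ce_\gamma)$ with $c\in\fo$, the commutator of $k$ and $uku^{-1}$ acts by the scalar
\[
\psi\bigl(\tr X[v,\Ad(u)v]\bigr)=\psi\bigl(\tr f_b\Ad(u)v\bigr)=\psi(c\epsilon).
\]
This differs from $1$ for some $c$. That $u$ cannot act trivially on $\kappa^Q$.

Finally, by Mackey's formula the dimension of the space of Whittaker functionals depends only on the restriction of $\tau^0$ to $p$-subgroups. It does not change if $\tau^0$ is replaced by an irreducible cuspidal Deligne--Lusztig representation. By (F2) it equals one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\pi=\cInd_{G_{x,0}}^G\tau$ be singular of depth zero; here we argue as in \cite[\S6.1]{DR09}. Given $B$, choose $T\subset B$ whose apartment contains $x$. If $x$ is not hyperspecial, some simple root of $\mathsf G_x$ is not simple for $G$. The image of $G_{x,0}\cap U_2$ in $\mathsf G_x$ then contains the unipotent radical of a proper parabolic subgroup, so it fixes no non-zero vector of $\tau$. If $x$ is hyperspecial, a fixed vector would make $\tau$ generic. But the generic character of a Lusztig series corresponds to the Steinberg character of the centralizer \cite[Chapter 14]{DM}, which is cuspidal only for a torus. So $\pi$ is not generic.

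Singular representations of positive depth are not generic, by Proposition~\ref{prop:necessary}. Depth-zero packets are covered by Theorem~\ref{thm:Kal}.

Consider a packet of positive depth. The element $\Gamma$ for $\pi_j$ can be taken to be the image under $j$ of a fixed element of $\fs$. In cases (T1) and (T2), each $\pi_j$ is irreducible, and the classes of $j$ correspond to the $G$-classes in a stable class of regular semisimple elements. Lemma~\ref{lem:kostant} and Proposition~\ref{prop:toral} give the result.

In case (U), only embeddings with $D$ split can contribute. By \S\ref{sec:twisted} we may assume that they agree on $Z$. They then correspond to $G'$-classes of embeddings of the unramified anisotropic torus of rank one in $G'_\der=\SL_2$. The group $\PGL_2(F)$ permutes these embeddings transitively, and the determinants of a stabilizer are the classes of even valuation. The group $G'$ acts through the elements with determinant in $N_{E/F}E^\times$. So the classes of $j$ correspond bijectively to the $G'$-orbits of vertices, and Proposition~\ref{prop:sufficient} gives the result.
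\end{proof}

\section{Non-supercuspidal representations of $\rG_2$}

\subsection{The intermediate series}
We use the notation of \S\ref{sec:induction}.

\begin{proposition}\label{prop:C}
For every unitary discrete series $\delta$ of a maximal Levi subgroup,
\[
C(s)\doteq\frac{L(1,R^\vee\circ\varphi_s)}{L(0,R\circ\varphi_s)},\qquad
\mu(s)\doteq\frac{L(1,R^\vee\circ\varphi_s)\,L(1,R\circ\varphi_s)}{L(0,R\circ\varphi_s)\,L(0,R^\vee\circ\varphi_s)} .
\]
\end{proposition}
\begin{proof}
The second formula follows from the first, applied to $P$ and $\bar P$. The first says that $C(s)\doteq\gamma(0,R\circ\varphi_s)$. By (F5) we may assume that $\delta$ is supercuspidal. As $p$ is odd, its parameter is then induced from a character $\chi$ of a quadratic extension $E/F$.

Choose a quadratic extension $\dot E/\dot F$ of global fields without real places, whose completion at a place $v$ is $E/F$. Let $v'$ be a place of $\dot E$ over a split finite place. The product of the local unit groups at the finite places other than $v'$ embeds in the id\`ele class group of $\dot E$. So there is a unitary Hecke character that agrees with $\chi$ on $\fo_E^\times$ and is unramified outside $v$ and $v'$.

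Its automorphic induction is a cuspidal representation of $\GL_2$. The component at $v$ is an unramified twist of $\delta$, and every other component is a principal series. By (F5), the formula holds at all places other than $v$. Now divide the crude functional equation by the functional equation of Weil's $L$-functions \cite[\S3.5]{Tate}. What remains is the formula at $v$.
\end{proof}

\begin{proposition}\label{prop:intermediate}
Equality of cuspidal supports defines a bijection between the discrete series of $G$ supported on a maximal Levi subgroup $M$ and the discrete enhanced parameters supported on $M$. All these representations are generic, and all these enhancements are trivial.
\end{proposition}
\begin{proof}
On either side the support is non-unitary, so it has a unique representative $\delta_s$ with $\delta$ unitary supercuspidal and $s>0$. At such a point, the only $L$-factor in Proposition~\ref{prop:C} that can have a pole is $L(1,R^\vee\circ\varphi_s)$. By (F4), $\delta_s$ supports a discrete series, necessarily unique, exactly when this factor has a pole.

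This happens exactly when $\Ad\varphi_s(w)\mathsf N=|w|\mathsf N$ has a non-zero solution $\mathsf N\in\fn^\vee$. Comparing absolute values of eigenvalues shows that every solution in $\fg^\vee$ lies in $\fn^\vee$. So the condition is that there is a parameter $\varphi$ with $\lambda_\varphi=\varphi_s$ and $u_\varphi\ne1$.

The centralizer of $\varphi_s$ is $Z(M^\vee)$, in which a non-zero vector of $\fn^\vee$ has finite stabilizer. So such a $\varphi$ is discrete, and it is unique by Lemma~\ref{lem:lambda}. Since $\varphi(W_F)$ is non-abelian, Proposition~\ref{prop:discrete} shows that its only non-cuspidal enhancement is trivial. Lemma~\ref{lem:support} now gives the bijection.

Finally, $C$ has a pole at $s$, so $\Omega_{\bar P}(s)\circ J(s)=0$. The image of $J(s)$ is therefore not generic, and by (F2) its kernel is generic.
\end{proof}

\subsection{The principal series}
We need the following part of the parametrization of Kazhdan--Lusztig \cite{KL} and Reeder \cite{Ree02}. It is proved without restriction on $F$ in \cite{Sol}.

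\begin{theorem}\label{thm:principal}
There is a bijection, compatible with cuspidal supports, between the discrete series supported on $T$ and the discrete enhanced parameters supported on $T$. A representation is generic if and only if its enhancement is trivial.
\end{theorem}

By Lemma~\ref{lem:lambda} and Proposition~\ref{prop:discrete}, these conditions already specify the bijection.

\subsection{Tempered representations}

\begin{proposition}\label{prop:tempered}
Let $\delta$ be a unitary discrete series of a proper Levi subgroup $L$, and let $\varphi$ be its parameter, viewed in $G^\vee$. Then $|S_\varphi|\le2$. The representation $\ii_P^G\delta$ is a sum of $|S_\varphi|$ inequivalent irreducible representations, and exactly one of them is generic.
\end{proposition}
\begin{proof}
Put $\mathcal Z=Z_{G^\vee}(\varphi)$. The centralizer of the torus $Z(L^\vee)$ in $\mathcal Z$ is $\mathcal Z\cap L^\vee=Z(L^\vee)$. So $Z(L^\vee)$ is a maximal torus of $\mathcal Z$, the Weyl group of $\mathcal Z$ is $W(\delta)$, and $S_\varphi=W(\delta)/W(\mathcal Z^\circ)$.

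A rank-one $\mu$-function vanishes at $\delta$ exactly when $\varphi$ fixes a non-zero vector in the corresponding $\fn^\vee$. This follows from Proposition~\ref{prop:C} if $L$ is maximal, and from the same formula for $\GL_2$ if $L=T$. Hence $W'(\delta)=W(\mathcal Z^\circ)$, and (F3) gives $\dim\mathrm{End}(\ii_P^G\delta)=|S_\varphi|$.

If $L$ is maximal, then $|W(\delta)|\le2$. Let $L=T$. If some element of $\varphi(W_F)$ has centralizer $T^\vee$, $\GL_2$ or $\SL_3$, then $\mathcal Z$ is a Levi subgroup of that centralizer, so it is connected. Otherwise $\varphi(W_F)\subset T^\vee[2]$. Then $\mathcal Z$ is $G^\vee$, $\SO_4$, or the extension of $T^\vee$ by the Weyl element $-1$.

Thus $|S_\varphi|\le2$, and the commuting algebra is commutative. The last assertion is (F2).
\end{proof}

\subsection{Formal degrees in depth zero}\label{sec:fdeg}

\begin{proposition}\label{prop:fdeg}
Let $\varphi$ be a parameter in rows 2--5 of Proposition~\ref{prop:depth0}. The discrete series attached to $(\varphi,1)$ has the formal degree shown in that row.
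\end{proposition}
\begin{proof}
In rows 2 and 3 the support is on $T$, and $d(\tau)=q/(q-1)^2$. The group $W_{\mathrm a}$ has type $\tilde A_1\times\tilde A_1$ or $\tilde A_2$, and its index in $W(\tau)$ is $n=2$ or $3$. So the Hecke algebra has $n$ characters that take the value $-1$ on all simple reflections. By Bott's formula, the sum in \eqref{eq:fdeg} for these characters is
\[
\frac{2(q+1)^2}{(q-1)^2}\qquad\text{or}\qquad\frac{3(q^2+q+1)}{(q-1)^2}.
\]
By Theorem~\ref{thm:principal} and Proposition~\ref{prop:discrete}, the block has exactly $n$ discrete series, one for each $\cE$ in the row. So they all come from these characters, and they have the stated degree.

In rows 4 and 5 the support is $\sigma\otimes|\det|^{1/2}$, and $d(\tau)=q/(q^2-1)$. As $\sigma$ is self-dual, $W(\tau)$ is infinite dihedral, and its translations are generated by a uniformizer in the centre of $M$. So the Hecke algebra has generators $T_0,T_1$ with $(T_i+1)(T_i-q_i)=0$, where $q_0\ge q_1\ge1$. For a character $\chi$, put $c_i=|\chi(T_i)|^2/q_i$. The sum in \eqref{eq:fdeg} converges when $c_0c_1<1$, and it equals
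\[
(1+c_0)(1+c_1)/(1-c_0c_1).
\]
By (F4) and the compatibility of types with Jacquet functors \cite[\S7]{BK}, a discrete series with support $\delta_s$, $s>0$, corresponds to a character with $(c_0c_1)^{1/2}=q^{-2s}$. The square-integrable characters are $(-1,-1)$ if $q_0>1$, and $(-1,q_1)$ if $q_0>q_1$.

We read off $q_0$ and $q_1$ from Proposition~\ref{prop:intermediate} and \eqref{eq:infinitesimal}. In row 5 the block has one discrete series, with $s=1/2$. So $q_0=q_1=q$ and $c_0=c_1=q^{-1}$, which gives the degree $q/(q+1)^2$.

In row 4 the block also contains the discrete series attached to the non-Galois cubic field, with $s=1$. So $q_0q_1=q^4$ and $q_0/q_1=q^2$. The character with $s=1/2$ has $(c_0,c_1)=(q^{-3},q)$, which gives the degree $q^2/((q+1)(q^3+1))$.
\end{proof}

The packets in row 1 consist of unipotent representations. For them, $\fdeg(\pi)/\dim\rho_\pi$ is constant on each packet by Reeder \cite{Ree94}; see also \cite{FOS}.

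\section{Main results}

\subsection{List of properties}\label{sec:properties}
For a bijection $\pi\mapsto(\varphi_\pi,\rho_\pi)$, put $\Pi_\varphi=\{\pi:\varphi_\pi=\varphi\}$. On proper Levi subgroups we always use the known correspondences for tori and $\GL_2$. The following properties, except the last, are those of \cite[\S10.1]{AX}.
\begin{enumerate}
\item[(P1)] $\pi$ is tempered if and only if $\varphi_\pi$ is bounded, and square-integrable if and only if $\varphi_\pi$ is discrete. The packet $\Pi_\varphi$ is entirely supercuspidal if and only if $\varphi$ is supercuspidal.
\item[(P2)] The map $\pi\mapsto\rho_\pi$ is a bijection $\Pi_\varphi\to\Irr(S_\varphi)$.
\item[(P3)] The parameter of a Langlands quotient is that of the inducing representation, composed with $L^\vee\subset G^\vee$.
\item[(P4)] If $\pi\subset\ii_P^G\delta$ for a unitary discrete series $\delta$, then $\varphi_\pi$ is $\varphi_\delta$ composed with $L^\vee\subset G^\vee$, and $\rho_\pi$ restricts to $\rho_\delta$.
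\item[(P5)] Supercuspidal representations correspond to cuspidal pairs, and the bijection commutes with the cuspidal support maps.
\item[(P6)] If $\varphi$ is bounded, then $\Pi_\varphi$ has exactly one generic member, and its enhancement is trivial.
\item[(P7)] The ratio $\fdeg(\pi)/\dim\rho_\pi$ is constant on each discrete packet of depth zero.
\item[(S)] If $\varphi$ is discrete, the character $\sum_{\pi\in\Pi_\varphi}\dim(\rho_\pi)\,\Theta_\pi$ is stable, and no proper subset of $\Pi_\varphi$ supports a non-zero stable combination.
\item[(S$^+$)] The sums in (S) span the space of stable combinations of discrete series characters.
\end{enumerate}

\subsection{Main result}\label{sec:construction}
We define the correspondence as follows.
\begin{enumerate}
\item[(a)] For non-singular supercuspidals we use Theorem~\ref{thm:Kal}, labelling each packet so that its generic member has $\rho=1$. Theorem~\ref{thm:generic} makes this possible.
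\item[(b)] For singular supercuspidals we use \S\S\ref{sec:sing0}--\ref{sec:singpos}.
\item[(c)] For the other discrete series we use Proposition~\ref{prop:intermediate} and Theorem~\ref{thm:principal}.
\item[(d)] For the other tempered representations we define $\varphi_\pi$ by (P4). We take $\rho_\pi$ trivial if $\pi$ is generic, and non-trivial otherwise.
\item[(e)] For non-tempered representations we define $\varphi_\pi$ by (P3), and we take $\rho_\pi=1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Steps (a) and (b) give a bijection from the supercuspidals onto the cuspidal pairs. Step (c) extends it to a bijection from the discrete series onto the pairs with $\varphi$ discrete.

A bounded non-discrete $\varphi$ is discrete in a Levi subgroup that is unique up to $Z_{G^\vee}(\varphi)$-conjugacy, namely the centralizer of a maximal torus of $Z_{G^\vee}(\varphi)$. So by (F1) and Proposition~\ref{prop:tempered}, step (d) is a bijection onto the pairs with such a $\varphi$. For unbounded $\varphi$, (F1) shows that $Z_{G^\vee}(\varphi)$ is a centralizer in $T^\vee$ or $\GL_2(\C)$, hence connected. So step (e) is a bijection onto the remaining pairs.

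Properties (P1)--(P4) hold by construction. For the last clause of (P1), note that $(\varphi,1)$ is cuspidal only when $\varphi$ is supercuspidal.

Property (P5) holds by construction in (a)--(c). In (d) and (e), $\pi$ is a subquotient of $\ii_P^G\pi_L$, where $L$ is proper and $\pi_L$ has parameter $\varphi_\pi$. For $T$ and $\GL_2$, the cuspidal support of $\pi_L$ has parameter $\lambda_{\varphi_\pi}$. So Lemma~\ref{lem:support} gives (P5). The correspondences for $T$ and $\GL_2$ commute with unramified twists, so the Bernstein series match.

Property (P6) follows from Theorem~\ref{thm:generic} in (a) and (b), from Proposition~\ref{prop:intermediate} and Theorem~\ref{thm:principal} in (c), and from Proposition~\ref{prop:tempered} in (d).

For (P7), first let $\varphi$ be tame and supercuspidal. Its label is regular, so $S_\varphi\subset T^\vee$ is abelian. Each member of the packet is induced from an irreducible $\pm R_{\mathsf S}(\vartheta)$ with the same $\mathsf S$, and has formal degree $q/|\mathsf S|$. Every other discrete packet of depth zero is a singleton or appears in Proposition~\ref{prop:depth0}. These were treated in \S\ref{sec:fdeg}.

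(2) Consider any bijection satisfying (P1)--(P6). If $\pi$ is not square-integrable, then (P3) and (P4) determine $\varphi_\pi$. The group $S_{\varphi_\pi}$ is trivial if $\pi$ is non-tempered, and has order at most $2$ otherwise. So (P6) determines $\rho_\pi$.

If $\pi$ is square-integrable but not supercuspidal, then $\varphi_\pi$ is discrete by (P1), and (P5) determines $\lambda_{\varphi_\pi}$. Lemma~\ref{lem:lambda} then determines $\varphi_\pi$. By Proposition~\ref{prop:discrete} it has at most one non-trivial non-cuspidal enhancement, so (P6) determines $\rho_\pi$.

(3) Let $\cL$ satisfy (S$^+$) and let $\cL'$ satisfy (S). A discrete packet of $\cL'$ is the support of a stable combination, so it is a union of packets of $\cL$. By the minimality in (S), it is a single packet of $\cL$. By (2), the non-discrete packets also agree, and so do the parameters of all packets with a non-supercuspidal member.

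(4) Let $w$ be a Weyl element of order $6$. The elements $\sfs\in T^\vee$ with $w(\sfs)=\sfs^q$ form a group of order $q^2-q+1\ge21$. A non-regular one is killed by all roots of one length, so there are at most three of these. This leaves at least $18$ regular elements, and hence at least two Weyl orbits.

Sending the generator of tame inertia to $\sfs$ and Frobenius to a lift of $w$, we obtain two inequivalent supercuspidal parameters. Their centralizer is $(T^\vee)^w=1$. So in the given bijection, each of the two packets is a single supercuspidal representation.

Exchange these two representations. This changes the map $\pi\mapsto\varphi_\pi$. It does not change the partition into packets, the enhancements, or the parameter of any other representation. Every property in \S\ref{sec:properties} is therefore preserved.
\end{proof}

\begin{remark}
One could instead read (P5) as prescribing the bijection on the supercuspidals of $G$ itself. With that reading, part (2) shows that (P1)--(P6) determine the whole bijection, without any use of stability.
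\end{remark}

\begin{remark}
The proof of (1) applies to every choice in rows 2 and 3 of Proposition~\ref{prop:depth0}, and to any bijection in place of the one in \S\ref{sec:singpos}. Stability constrains these choices; for rows 2 and 3, see \cite{SX}. We make no claim about which choices are stable.
\end{remark}

\subsection{Summary of $L$-packets}
Non-tempered packets are singletons. A tempered non-discrete packet consists of the one or two summands of some $\ii_P^G\delta$. The supercuspidal packets are Kaletha's. The remaining packets are listed below. The third column gives the number of non-supercuspidal members plus the number of supercuspidal ones.
\[
\begin{array}{|l|c|c|l|}\hline
\varphi&S_\varphi&\text{size}&\text{non-supercuspidal members occur in}\\\hline
\varphi_{\mathrm{St}}&1&1+0&C^\infty(B\backslash G)\\
\varphi_\cE,\ \cE=F^3&S_3&2+1&\ii_{P_\beta}^G(\sigma_\cE\otimes|\det|)\\
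\varphi_\cE,\ \cE=F\times E&\mu_2&1+1&\ii_{P_\beta}^G(\sigma_\cE\otimes|\det|)\\
\varphi_\cE,\ \cE\text{ a cyclic field}&\mu_3&1+2&\ii_{P_\beta}^G(\sigma_\cE\otimes|\det|)\\
\varphi_\cE,\ \cE\text{ a non-Galois field}&1&1+0&\ii_{P_\beta}^G(\sigma_\cE\otimes|\det|)\\
\varphi_{M,\sigma}&\mu_2&1+1&\ii_P^G(\sigma\otimes|\det|^{1/2})\\\hline
\end{array}
\]

\begin{thebibliography}{Sha90}\small
\bibitem[AFV]{AFV} J.~Adler, J.~Fintzen, S.~Varma, \emph{On Kostant sections and topological nilpotence}, J. London Math. Soc. 97 (2018).
\bibitem[AMS]{AMS} A.-M.~Aubert, A.~Moussaoui, M.~Solleveld, \emph{Generalizations of the Springer correspondence and cuspidal Langlands parameters}, Manuscripta Math. 157 (2018).
\bibitem[AX]{AX} A.-M.~Aubert, Y.~Xu, \emph{The explicit local Langlands correspondence for $G_2$}, arXiv:2208.12391.
\bibitem[BH]{BH} C.~Bushnell, G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
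\bibitem[BHK]{BHK} C.~Bushnell, G.~Henniart, P.~Kutzko, \emph{Types and explicit Plancherel formul\ae\ for reductive $p$-adic groups}, Clay Math. Proc. 13 (2011).
\bibitem[BK]{BK} C.~Bushnell, P.~Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998).
\bibitem[Car]{Car} R.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[DR09]{DR09} S.~DeBacker, M.~Reeder, \emph{Depth-zero supercuspidal $L$-packets and their stability}, Ann. of Math. 169 (2009).
\bibitem[DR10]{DR10} S.~DeBacker, M.~Reeder, \emph{On some generic very cuspidal representations}, Compos. Math. 146 (2010).
\bibitem[DM]{DM} F.~Digne, J.~Michel, \emph{Representations of finite groups of Lie type}, Cambridge Univ. Press, 1991.
\bibitem[FOS]{FOS} Y.~Feng, E.~Opdam, M.~Solleveld, \emph{On formal degrees of unipotent representations}, J. Inst. Math. Jussieu 21 (2022).
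\bibitem[Fin]{Fin} J.~Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of Math. 193 (2021).
\bibitem[FKS]{FKS} J.~Fintzen, T.~Kaletha, L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. 172 (2023).
\bibitem[Fuj]{Fuj} A.~Fujii, \emph{Parametrization of supercuspidal representations of depth zero for some simple adjoint groups}, arXiv:2504.17225.
\bibitem[GG]{GG} \emph{Reduction to depth zero and Gelfand--Graev representations}, arXiv:2612.22652.
\bibitem[GS]{GS} W.~T.~Gan, G.~Savin, \emph{The local Langlands conjecture for $G_2$}, Forum Math. Pi 11 (2023).
\bibitem[HM]{HM} J.~Hakim, F.~Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. (2008).
\bibitem[Kal19]{Kal19} T.~Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. 32 (2019).
\bibitem[Kal21]{Kal21} T.~Kaletha, \emph{Supercuspidal $L$-packets}, arXiv:1912.03274.
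\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).
\bibitem[Kon]{Kon} T.~Konno, \emph{A note on the Langlands classification and irreducibility of induced representations of $p$-adic groups}, Kyushu J. Math. 57 (2003).
\bibitem[Kos]{Kos} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
\bibitem[Kot]{Kot} R.~Kottwitz, \emph{Transfer factors for Lie algebras}, Represent. Theory 3 (1999).
\bibitem[Lo]{Lo} C.-H.~Lo, \emph{On the generic case of Jiang's conjecture}, arXiv:2610.41765.
\bibitem[Lom]{Lom} L.~Lomel\'\i, \emph{The Langlands--Shahidi method over function fields}, arXiv:1507.03625.
\bibitem[Lus]{Lus} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).
\bibitem[Mis]{Mis} M.~Mishra, \emph{The local Langlands correspondence for tamely ramified groups}, arXiv:2612.18603.
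\bibitem[Mor]{Mor} L.~Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. 114 (1993).
\bibitem[MP]{MP} A.~Moy, G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem[Ree94]{Ree94} M.~Reeder, \emph{On the Iwahori-spherical discrete series for $p$-adic Chevalley groups; formal degrees and $L$-packets}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994).
\bibitem[Ree02]{Ree02} M.~Reeder, \emph{Isogenies of Hecke algebras and a Langlands correspondence for ramified principal series representations}, Represent. Theory 6 (2002).
\bibitem[Ric]{Ric} S.~Riche, \emph{Kostant section, universal centralizer, and a modular derived Satake equivalence}, Math. Z. 286 (2017).
\bibitem[Rod]{Rod} F.~Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26 (1973).
\bibitem[Sha81]{Sha81} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).
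\bibitem[Sha90]{Sha90} F.~Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).
\bibitem[Sil78]{Sil78} A.~Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. 68 (1978); correction, 76 (1979).
\bibitem[Sil79]{Sil79} A.~Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Princeton Univ. Press, 1979.
\bibitem[SZ]{SZ} A.~Silberger, E.-W.~Zink, \emph{Langlands classification for $L$-parameters}, J. Algebra 511 (2018).
\bibitem[Sol]{Sol} M.~Solleveld, \emph{On principal series representations of quasi-split reductive $p$-adic groups}, arXiv:2304.06418.
\bibitem[SV]{SV} T.~Springer, F.~Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.
\bibitem[SX]{SX} K.~Suzuki, Y.~Xu, \emph{The explicit local Langlands correspondence for $G_2$ II: character formulas and stability}, arXiv:2304.02630.
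\bibitem[Tak]{Tak} Y.~Takanashi, \emph{Endoscopic description of the local Langlands correspondence for $\rG_2$}, arXiv:2609.19439.
\bibitem[Tat]{Tate} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2 (1979).
\bibitem[Wal]{Wal} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Yu]{Yu} J.-K.~Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001).
\end{thebibliography}
\end{document}
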